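\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{times}

\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vis}{vis}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\spnewtheorem{numclaim}{Claim}{\itshape}{\rmfamily}

\begin{document}

\title{The Approximability of Crossing Minimization in Many-to-One Boundary Labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In many-to-one boundary labeling all points of one color share a label, and leader crossings are in general unavoidable. We determine how well the minimum number of crossings can be approximated when the label order is flexible. For \emph{infinite backbones} we give a polynomial-time approximation scheme. For \emph{finite backbones} and $k$ labels we give a $2(k-1)$-approximation, and we prove that achieving the ratio $k^{1-\eps}$ is NP-hard for every $\eps>0$. No approximation guarantee was known in either model. For \emph{individual leaders} we derive an approximation scheme from a theorem of Kenyon-Mathieu and Schudy. It applies to one-sided crossing minimization in arbitrary two-layer graphs, for which the best known ratio was $1.4664$.
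\end{abstract}

\section{Introduction}

Technical drawings and anatomical illustrations often have no room for text next to the features they show. In \emph{boundary labeling}, introduced by Bekos et al.~\cite{BKSW07}, the labels are therefore moved to the sides of an enclosing rectangle and joined to their features by curves called \emph{leaders}. Bekos, Niedermann and N\"ollenburg~\cite{survey} survey the area and list few leader crossings among its main quality criteria.

If several features have the same name, or \emph{color}, they can share one label. Lin, Kao and Yen~\cite{LKY08} introduced this \emph{many-to-one} setting, with an individual leader for each point, and showed that minimizing crossings is NP-hard. Lin~\cite{Lin10} merged the leaders of a label and removed crossings by duplicating labels. Bekos et al.~\cite{backbones} then studied \emph{backbone labeling}, in which each label has one horizontal backbone and each point is joined to the backbone of its color by a vertical segment. An \emph{infinite} backbone spans the rectangle, while a \emph{finite} one ends at the farthest point of its color.

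With one label per color, Bekos et al.~\cite{backbones} minimize crossings in polynomial time if the order of the labels is prescribed. For infinite backbones they also solve the case of prescribed label positions. In the general problem both order and positions are free. They prove this problem NP-hard for finite backbones. For infinite backbones they leave its complexity open, as does the survey~\cite{survey}. To our knowledge, no approximation guarantee and no inapproximability result was known for either type of backbone. In the reduction of~\cite{backbones} almost all crossings are forced, so it produces no constant gap.

\subsection{Our Contribution}

We settle the approximability of the general problem for both types of backbone. The two answers lie at opposite extremes.

For infinite backbones we give a deterministic polynomial-time approximation scheme (PTAS); see Theorem~\ref{thm:ptas}. Simple rules fail here. For example, putting each backbone at the median of its color has unbounded ratio already for two colors, since two colors can always be labeled without crossings. Our algorithm repeatedly improves a given labeling. The given labeling tells us the scale at which each color has to be placed accurately. A dynamic program places most colors at their own scale and omits the others for a penalty, and a reinsertion step restores the omitted colors. The dynamic program uses a shifted dissection in the manner of Arora~\cite{Arora98}. Treating badly cut objects with the help of an earlier solution, and then iterating, follows the clustering schemes of Cohen-Addad, Feldmann and Saulpic~\cite{CFS21}. Shifted geometric thresholds, which we use for reinsertion, are familiar from the minimum latency problem~\cite{GK98}. The scheme is not meant to be practical, and we do not address the exact complexity of the problem.

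For finite backbones and $k$ colors we give a $2(k-1)$-approximation (Theorem~\ref{thm:upper}), based on the strip recursion that~\cite{backbones} uses for crossing-free labelings. We then show that this is essentially optimal: the ratio $k^{1-\eps}$ is NP-hard to achieve (Theorem~\ref{thm:lower}).

Finally, we consider individual leaders. If crossings are counted as pairs of leaders whose order differs at their two ends, this model is a special case of \emph{one-sided crossing minimization}, the basic step of layered graph drawing. That problem is NP-hard and has a $3$-approximation~\cite{EW94}. The best known ratio has been Nagamochi's $1.4664$~\cite{Nag05}; see~\cite{local} for a recent account. We obtain a PTAS (Theorem~\ref{thm:oscm}). The proof is a short reduction to the ranking scheme of Kenyon-Mathieu and Schudy~\cite{KS07}, which does the main work.

\subsection{Problem Definition}

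We are given $n$ points in a rectangle, with distinct x-coordinates and distinct y-coordinates. Each point has a color from a set $C$ of $k\le n$ colors. The \emph{weight} $w_c\ge1$ of a color $c$ is its number of points. A \emph{labeling} $X$ places one backbone per color, at distinct heights. A finite backbone runs from the leftmost point of its color to the right side of the rectangle. A \emph{crossing} is an intersection of a vertical segment with the backbone of another color. We write $\crs(X)$ for the number of crossings and $\OPT$ for its minimum. A \emph{partial labeling} places the backbones of only some colors; the others are \emph{missing}.

We number the points $1,\dots,n$ from bottom to top. \emph{Gap} $z\in\{0,\dots,n\}$ is the horizontal strip with exactly $z$ points below it. As in~\cite{backbones}, we may assume that no backbone contains a point. A labeling is thus described by a gap $z_c$ for each color $c$ and by the order of the backbones within each gap.

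The \emph{median} $m_c$ is the index of the $\lceil w_c/2\rceil$-th lowest point of color $c$. We say that $c$ \emph{passes} $d$ if the backbone of $d$ lies vertically between the point $m_c$ and the backbone of $c$. In that case at least $w_c/2$ segments of $c$ reach across the height of the backbone of $d$.

\section{Approximation Schemes}

\subsection{Infinite Backbones.}

For a color $c$ and a gap $z$, consider the numbers of points of $c$ below and above $z$. Let $h_c(z)$ be the smaller of the two, and let $\delta_c(z)\le w_c$ be their absolute difference. Note that $\delta_c(z)$ does not decrease as $z$ moves away from the median. Put
\[
F(z)=\sum_{c\in C}h_c(z),\qquad F_d(z)=F(z)-h_d(z).
\]
The segments of $c$ cross the backbone of $d$ exactly $h_c(z_d)+\delta_c(z_d)$ times if $c$ passes $d$, and $h_c(z_d)$ times otherwise. For a partial labeling $X$ that places the colors in $U\subseteq C$, we therefore define
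\begin{equation}\label{eq:val}
\val(X)=\sum_{d\in U}\Bigl(F_d(z_d)+\sum_{c\in U\text{ passes }d}\delta_c(z_d)\Bigr).
\end{equation}
If $U=C$, then $\val(X)=\crs(X)$. Let $W(X)$ be the sum of $w_c$ over all pairs $(c,d)$ such that $c$ passes $d$. Since $h_c+\delta_c\ge w_c/2$, we have
\begin{equation}\label{eq:W}
W(X)\le 2\val(X).
\end{equation}

Fix $\eps$ such that $1/\eps\ge100$ is an integer, and put $R=2^{1/\eps}$ and $\Lambda=10R/\eps$. Let $A$ be an arbitrary labeling, which we want to improve. Let $\kappa_c$ be the number of crossings of $A$ that involve the backbone or a segment of $c$, so that $\sum_c\kappa_c=2\crs(A)$. The \emph{price} of $c$ is
\[
p_c=\kappa_c+w_c ,
\]
and $p(B)$ denotes the total price of a set $B$ of colors.

\paragraph{Placing Most Colors.}
We first solve the problem in which a color may be omitted for $\Lambda$ times its price.

\begin{lemma}\label{lem:dp}
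In $n^{O(\Lambda/\eps^2)}$ time we can compute a partial labeling $X$ whose set $B$ of missing colors satisfies
\[
\val(X)+\Lambda\,p(B)\le(1+4\eps)\OPT+12\eps\crs(A).
\]
\end{lemma}

\begin{proof}
Let $Q$ be the least even integer with $Q\ge\Lambda/\eps^2$. The \emph{level} of a color $c$ is $j(c)=\max\{0,\lfloor\log_2(\eps p_c/w_c)\rfloor\}$. If $j(c)\ge1$, then $p_c\ge2w_c$ and hence $p_c\le2\kappa_c$. Thus
\begin{equation}\label{eq:level}
2^{j(c)+1}w_c>\eps p_c\ \text{ for all }c,\qquad
2^{j(c)}w_c\le2\eps\kappa_c\ \text{ if }j(c)\ge1 .
\end{equation}
As $\kappa_c\le n+kw_c$, all levels are smaller than $J=\lceil\log_2(2n+1)\rceil+1$. Put $N=Q2^J$.

\smallskip\noindent\emph{Plans.}
We use \emph{slots} $0,\dots,N$, ordered from bottom to top, as potential backbones. Between any two consecutive slots there is a \emph{space}. A \emph{cell} of level $j\le J$ consists of the spaces between two slots whose indices are consecutive multiples of $Q2^j$. It is divided into $Q$ \emph{blocks} of $2^j$ spaces each. The $Q+1$ slots that bound these blocks are the \emph{marked} slots of the cell. A \emph{plan} consists of three choices.
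\begin{enumerate}[(i)]
\item Each slot $i$ gets a gap $\zeta_i$, where $0=\zeta_0\le\dots\le\zeta_N=n$. The space between slots $i-1$ and $i$ then contains the medians $m_c$ with $\zeta_{i-1}<m_c\le\zeta_i$.
\item Each of the slots $1,\dots,N-1$ is \emph{attached} to one of its two adjacent spaces.
\item Some colors are assigned to distinct slots among $1,\dots,N-1$. The slot of $c$ must be attached to a space in the cell of level $j(c)$ that contains $m_c$.
\end{enumerate}
Suppose that $c$ is assigned to slot $i$. Let $e(c,i)$ be the sum of $\delta_c(\zeta_{i'})$ over all slots $i'$ that lie between $m_c$ and slot $i$, whether or not they hold a color. A plan defines a partial labeling $X$, and $\val(X)$ is at most the sum of $F_c(\zeta_i)+e(c,i)$ over the assigned colors.

If $j=j(c)\ge1$, we approximate $e(c,i)$ using marked slots only. Let $t_0<\dots<t_Q$ be the marked slots of the cell of $c$, with block $\gamma$ between $t_\gamma$ and $t_{\gamma+1}$. Let $m_c$ lie in block $\alpha$, and let slot $i$ be attached to block $\beta$. Define $\tilde e(c,\beta)$ as $2^j$ times the sum of $\delta_c(\zeta_t)$ over the $|\alpha-\beta|$ marked slots $t$ that separate the two blocks. We claim that
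\begin{equation}\label{eq:est}
|e(c,i)-\tilde e(c,\beta)|\le2^jw_c .
\end{equation}
If $\alpha=\beta$, then $\tilde e(c,\beta)=0$ and $e(c,i)$ has fewer than $2^j$ terms. By symmetry it remains to consider $\alpha<\beta$. The slots counted in $e(c,i)$ lie above $m_c$, are contained in the interval $(t_\alpha,t_{\beta+1})$, and include the interval $[t_{\alpha+1},t_\beta)$. Bounding each term by the value at the next marked slot above it gives $e(c,i)\le\tilde e(c,\beta)+2^jw_c$. Bounding each term in $[t_{\alpha+1},t_\beta)$ by the value at the nearest marked slot at or below it gives $e(c,i)\ge\tilde e(c,\beta)-2^jw_c$. This proves~\eqref{eq:est}.

The \emph{cost} of a plan is the sum of the following charges over all colors $c$:
\[
\begin{cases}
\Lambda p_c&\text{if $c$ is not assigned},\\
F_c(\zeta_i)+e(c,i)&\text{if $c$ is assigned to $i$ and $j(c)=0$},\\
F(\zeta_i)+\tilde e(c,\beta)+2^{j(c)}w_c&\text{if $c$ is assigned to $i$ and $j(c)\ge1$}.
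\end{cases}
\]
By~\eqref{eq:level} and~\eqref{eq:est}, the last charge exceeds $F_c(\zeta_i)+e(c,i)$ by an amount between $0$ and $3\cdot2^{j(c)}w_c\le6\eps\kappa_c$. In particular, the cost is at least $\val(X)+\Lambda p(B)$.

\smallskip\noindent\emph{A cheap plan exists.}
Choose $s\in\{0,\dots,N/2-1\}$ uniformly at random, and put the backbones of an optimal labeling into the slots $s+1,\dots,s+k$. Lower slots get gap $0$ and higher slots get gap $n$. Attach the slot of each color $c$ to the space on the side of $m_c$. The slots between $m_c$ and the slot of $c$ are exactly those of the $D_c$ colors that $c$ passes. Hence the values $F_c(\zeta_i)+e(c,i)$ sum to $\OPT$.

Now unassign $c$ if one of these $D_c$ slots has an index divisible by $Q2^{j(c)}$. Every color that stays assigned satisfies~(iii). By~\eqref{eq:level}, the expected penalty for $c$ is at most
\[
\Lambda p_c\cdot\frac{D_c}{Q2^{j(c)}}\le\frac{2\Lambda}{\eps Q}\,w_cD_c\le2\eps\,w_cD_c .
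\]
By~\eqref{eq:W}, these terms sum to at most $4\eps\OPT$. So some plan costs at most $(1+4\eps)\OPT+6\eps\sum_c\kappa_c$, which is the bound in the lemma.

\smallskip\noindent\emph{Computing a cheapest plan.}
A table entry specifies a cell of some level $j$, the gaps and attachments of its marked slots, and a number $r_\beta\in\{0,\dots,k\}$ for each of its blocks. These data determine which medians lie in the cell. We minimize over all ways of
\begin{itemize}
\item choosing gaps and attachments for the other slots of the cell,
\item assigning or omitting the colors of level at most $j$ with median in the cell, and
\item \emph{reserving}, for each $\beta$, exactly $r_\beta$ unused slots attached to block $\beta$.
\end{itemize}
The objective is the total charge of these colors plus $F(\zeta_i)$ for each reserved slot $i$.

For $j=0$ the cell has $Q+1$ slots, and we try all possibilities. For $j\ge1$ we try all pairs of entries for the two halves of the cell that agree with each other, and with the given entry, on common marked slots. Each block $\beta$ is the union of two blocks of one half. Let $x_\beta$ be the number of slots reserved in these two blocks minus $r_\beta$. We require $x_\beta\ge0$, and we must send exactly $x_\beta$ colors of level $j$ to block $\beta$. The term $F(\zeta_i)$ of such a color has already been paid by the reservation, and the rest of its charge depends only on $\beta$. The best choice of assigned and omitted colors of level $j$ is therefore a minimum-cost bipartite matching. We add its cost to the values of the two halves and take the minimum.

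The entries for the cell of level $J$ with all $r_\beta=0$ yield a cheapest plan. There are $n^{O(Q)}$ entries, and each takes $n^{O(Q)}$ time.\qed
\end{proof}

\paragraph{Reinserting the Missing Colors.}
We cannot simply return a missing color to its position in $A$, because many segments of $X$ may run through that position. We will shorten some of them.

Call a color $c$ \emph{rising} if $z_c\ge m_c$ and \emph{falling} otherwise; this is its \emph{direction}. Its \emph{route} is the sequence of gaps $m_c,m_c+1,\dots,z_c$ if it is rising, and $m_c-1,m_c-2,\dots,z_c$ if it is falling. It \emph{traverses} all gaps of its route except the last. We repeatedly use the following fact and its mirror image for falling colors.
\begin{quote}
$(\ast)$\quad If the routes of two rising colors share a gap, then the color with the higher backbone passes the other.
\end{quote}

\begin{lemma}\label{lem:reinsert}
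Given a partial labeling $X$ with set $B$ of missing colors, we can compute in polynomial time a labeling $Y$ with
\[
\crs(Y)\le(1+40\eps)\val(X)+8\eps\crs(A)+\Lambda\,p(B).
\]
\end{lemma}

\begin{proof}
Let $U=C\setminus B$. We construct $Y$ in three steps.

\smallskip\noindent\emph{Step 1: gaps for the missing colors.}
For $c\in B$, let $z_c$ be the first gap $z$ on the route of $c$ in $A$ with $F(z)\le p_c/\eps$. Such a gap exists, since the last gap of that route has $F(z)\le\kappa_c+w_c$. The new route of $c$ is an initial part of its route in $A$, and every gap $z$ that $c$ still traverses has $p_c<\eps F(z)$. We call the gaps $z_c$ with $c\in B$ \emph{occupied}.

\begin{numclaim}\label{cl:light}
Let $z$ be a gap and $\theta\ge0$. In each direction, the colors $c\in B$ with $p_c\le\theta$ whose route contains $z$ have total weight at most $2\theta$.
\end{numclaim}
\begin{proof}
Among the rising ones, let $c$ have the lowest backbone in $A$. By $(\ast)$, all others pass $c$ in $A$, so they weigh at most $2\kappa_c$. The total is at most $2\kappa_c+w_c\le2\theta$. Falling colors are symmetric.\qed
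\end{proof}

\noindent\emph{Step 2: shortening the routes of $X$.}
For $d\in U$, let $\tau_d$ be $w_d$ plus the total weight of the colors that pass $d$ in $X$. Call $d$ \emph{active} if it passes some color in $X$. By~\eqref{eq:W}, the values $\tau_d$ of the active colors sum to at most $2W(X)\le4\val(X)$.

For $u\in\{1,\dots,1/\eps\}$ let $\Gamma_u=\{2^uR^i\mid i\in\mathbb Z\}$, and let $\lfloor\tau\rfloor_u$ be the largest element of $\Gamma_u$ not exceeding $\tau$. For fixed $\tau$ these numbers are distinct powers of two, so they sum to at most $2\tau$. Hence we can choose $u$ such that
\begin{equation}\label{eq:shift}
\sum_{d\text{ active}}\lfloor\tau_d\rfloor_u\le8\eps\val(X).
\end{equation}
For an occupied gap $z$, let $\theta_z$ be the least element of $\Gamma_u$ that is at least $\max\{1,F(z)\}$. Then $\theta_{z_c}\le Rp_c/\eps$ for every $c\in B$.

Move each $d\in U$ to the first occupied gap $z$ that it traverses and that has $\theta_z<\tau_d$, if there is one. In every gap, put the rising colors below the falling ones, and keep the order of $X$ within each of the two groups. Call the result $X'$.

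\begin{numclaim}\label{cl:short}
In $X'$, the colors traversing an occupied gap $z$ weigh at most $2\theta_z$. Moreover, $\val(X')\le(1+24\eps)\val(X)+6Rp(B)/\eps$.
\end{numclaim}
\begin{proof}
Among the rising colors that traverse $z$ in $X'$, let $d$ be the lowest in $X$. By $(\ast)$, they weigh at most $\tau_d$ in total, and $\tau_d\le\theta_z$ because $d$ was not stopped at $z$. Falling colors are symmetric.

Now let $d\in U$ lie in gap $z_d$ in $X$ and in gap $z$ in $X'$, and suppose that $c$ passes $d$ in $X'$. There are two cases. In the first, $c$ also lies in gap $z$ and has the same direction as $d$. Then $c$ passes $d$ in $X$ by $(\ast)$, and $\delta_c(z)\le\delta_c(z_d)$. In the second, $c$ traverses $z$. If $d$ was not moved, then again $c$ passes $d$ in $X$. So the term of $d$ in~\eqref{eq:val} does not grow unless $d$ was moved, and then it grows by at most $F(z)+2\theta_z\le3\theta_z$.

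If $d$ was moved and is active, then $\theta_z\le\lfloor\tau_d\rfloor_u$. By~\eqref{eq:shift}, these colors add at most $24\eps\val(X)$. By $(\ast)$, each gap is traversed in $X$ by at most one inactive color per direction. So inactive colors add at most $6\theta_z$ for each occupied gap $z$, and at most $6Rp(B)/\eps$ in total.\qed
\end{proof}

\noindent\emph{Step 3: merging.}
We insert each $c\in B$ into its gap $z_c$, again keeping rising colors below falling ones. Let $d_1,\dots,d_s$ be the rising colors of $U$ in a gap, from bottom to top. Give $d_i$ the key $\sigma_i=w_{d_i}+\dots+w_{d_s}$, and give each rising $c\in B$ in this gap the key $p_c/\eps$. Arrange these colors from bottom to top by non-increasing key. Treat the falling colors symmetrically, from top to bottom. This preserves the order of $X'$ and defines $Y$.

By~\eqref{eq:val}, the difference $\crs(Y)-\val(X')$ consists of three kinds of terms.

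\smallskip
\textbf{Case I:} \emph{crossings on the backbone of some $c\in B$.}
We have $F_c(z_c)\le p_c/\eps$. The colors of $U$ that traverse $z_c$ weigh at most $2Rp_c/\eps$ by Claim~\ref{cl:short}. Those that lie in $z_c$ and pass $c$ weigh at most $p_c/\eps$ by the choice of keys. If $c'\in B$ passes $c$, then $p_{c'}\le p_c$: either $c'$ follows $c$ in the order of keys, or $c'$ traverses $z_c$ and $p_{c'}<\eps F(z_c)\le p_c$. By Claim~\ref{cl:light}, these colors weigh at most $4p_c$. Case~I thus contributes at most $((2R+2)/\eps+4)\,p(B)$.

\smallskip
\textbf{Case II:} \emph{some $c\in B$ passes some $d\in U$ in the same gap.}
For each $c$, the nearest such $d$ contributes at most $w_c\le p_c$. For any other pair we have $d=d_i$, and $c$ also passes $d_{i+1}$, so $p_c\le\eps\sigma_{i+1}$. By Claim~\ref{cl:light}, these pairs contribute at most $2\eps\sigma_{i+1}$ for a fixed $d_i$. The colors $d_{i+1},\dots,d_s$ all pass $d_i$ in $X'$. Case~II thus contributes at most $p(B)+2\eps W(X')\le p(B)+4\eps\val(X')$.

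\smallskip
\textbf{Case III:} \emph{some $c\in B$ traverses the gap $z$ in which some $d\in U$ lies in $X'$.}
Call $d$ \emph{sheltered} if $h_d(z)>\kappa_d$. The colors of $B$ that traverse $z$ have price below $\eps F(z)$, so they weigh at most $4\eps F(z)$ by Claim~\ref{cl:light}. If $d$ is not sheltered, this is at most $4\eps(F_d(z)+\kappa_d)$. The colors that are not sheltered thus contribute at most $4\eps\val(X')+8\eps\crs(A)$.

A sheltered color $d$ has more than $\kappa_d$ points on each side of $z$. Hence, in $A$, all backbones below that of $d$ lie in gaps smaller than $z$, and all backbones above it lie in gaps larger than $z$. Suppose that a rising color $c\in B$ traverses $z$. Its gap in $A$ is larger than $z$, so $c$ lies above $d$ in $A$. If the backbone of $d$ in $A$ is above $m_c$, then $c$ passes $d$ in $A$; for fixed $c$ there are at most $2\kappa_c/w_c$ such colors $d$. Otherwise, since $m_c\le z$, the backbone of $d$ is the highest backbone of $A$ below $m_c$; there is at most one such $d$. Falling colors are symmetric. So the sheltered colors contribute at most $2\kappa_c+w_c\le2p_c$ for each $c\in B$.

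\smallskip
Adding the three cases gives
\[
\crs(Y)\le(1+8\eps)\val(X')+8\eps\crs(A)+\bigl((2R+2)/\eps+7\bigr)\,p(B).
\]
The lemma follows from Claim~\ref{cl:short} and $\eps\le1/100$.\qed
\end{proof}

\begin{theorem}\label{thm:ptas}
Given $n$ colored points and $\eps>0$, a labeling with infinite backbones, one label per color, and at most $(1+\eps)\OPT$ crossings can be computed deterministically in $n^{2^{O(1/\eps)}}$ time.
\end{theorem}
\begin{proof}
Start with any labeling $A$. Lemmas~\ref{lem:dp} and~\ref{lem:reinsert} give a labeling $Y$ with
\[
\crs(Y)\le(1+46\eps)\OPT+25\eps\crs(A).
\]
If $\crs(Y)<\crs(A)$, replace $A$ by $Y$ and repeat. This happens at most $nk$ times. When the process stops, we have $(1-25\eps)\crs(A)\le(1+46\eps)\OPT$, and therefore $\crs(A)\le(1+100\eps)\OPT$. It remains to rescale $\eps$.\qed
\end{proof}

\subsection{Individual Leaders.}

In one-sided crossing minimization we are given a bipartite graph and an order of one side. We must order the other, \emph{free} side so that as few pairs of edges as possible have their ends in opposite orders. In labeling, the fixed side consists of the points and the free side of the labels.

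The problem has long been viewed as a weighted feedback arc set problem; see, e.g.,~\cite{DF01}. We use the following result of Kenyon-Mathieu and Schudy~\cite{KS07}. Fix $b\in(0,1]$. Suppose that placing an item $x$ before an item $y$ costs $\omega(x,y)\ge0$, where $b\le\omega(x,y)+\omega(y,x)\le1$ for all $x\ne y$. Then finding a linear order of minimum total cost has a deterministic PTAS. Crossing numbers violate this condition when degrees differ widely, but duplicating vertices repairs this.

\begin{theorem}\label{thm:oscm}
One-sided crossing minimization has a deterministic PTAS.
\end{theorem}
\begin{proof}
We may assume that every free vertex $u$ has degree $d_u\ge1$. Let $c_{uv}$ be the number of crossings between the edges of $u$ and those of $v$ if $u$ precedes $v$. Then $c_{uv}+c_{vu}=d_ud_v-t$, where $t\le\min\{d_u,d_v\}$ is the number of common neighbors. Call $u$ and $v$ \emph{twins} if $d_u=d_v=t=1$. For all other pairs, $d_ud_v/2\le c_{uv}+c_{vu}\le d_ud_v$.

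Create $d_u$ copies of each free vertex $u$, and number all copies arbitrarily. If $x$ and $y$ are copies of distinct vertices $u$ and $v$ that are not twins, put $\omega(x,y)=c_{uv}/(d_ud_v)$. For any other pair, let the order given by the numbering cost $0$ and the opposite order cost $1$. The condition above holds with $b=1/2$.

Twins are interchangeable, so some optimal vertex order lists them according to the numbering. Replacing each vertex by its copies, in increasing order, gives an order of cost $\OPT$. Hence we can compute an order of the copies of cost $Z\le(1+\eps)\OPT$.

Choose one copy of each vertex uniformly and independently, and order the vertices as their chosen copies are ordered. Each pair of copies of $u$ and $v$ is chosen with probability $1/(d_ud_v)$, and twins never cause a crossing with each other. So the expected number of crossings is at most $Z$. The method of conditional expectations makes the choice deterministic.\qed
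\end{proof}

\section{The Approximation Threshold for Finite Backbones}

A color \emph{starts} at its leftmost point. A vertical segment can cross only backbones that have started to its left. We will see that this makes the problem far harder to approximate.

\subsection{Upper Bound.}

Number the colors $1,\dots,k$ in the order in which they start. In a partial labeling $X$, let $\crs(c,d)$ be the number of segments of $c$ that cross the backbone of $d$. It depends only on $z_d$ and on which of the two backbones is higher. Two placed colors $c$ and $d$ \emph{see} each other if no backbone between them has a color smaller than $\max\{c,d\}$. Let $\vis(X)$ be the sum of $\crs(c,d)$ over all ordered pairs that see each other.

\begin{lemma}\label{lem:see}
For any two placed colors $c\ne d$, some color $e$ sees $c$ and has $\crs(c,e)\ge\crs(c,d)$.
\end{lemma}
\begin{proof}
Among $d$ and the colors smaller than $\max\{c,d\}$ that lie between $c$ and $d$, let $e$ be nearest to $c$. Then $e$ sees $c$. A segment of $c$ that crosses the backbone of $d$ reaches across the height of $e$. It does not lie to the left of the start of $\max\{c,d\}$, so it also crosses the backbone of $e$.\qed
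\end{proof}

Call a partial labeling \emph{tidy} if no color passes a smaller color. We minimize $\vis(X)$ plus the weight of the missing colors over all tidy $X$. Imagine inserting the colors of a tidy labeling in increasing order. Each color goes into the strip between consecutive earlier backbones that contains its median. The backbones bounding this strip are exactly the smaller colors that it sees.

Let $M[a,z,b,z',i]$ be the minimum cost of placing or omitting the colors $d\ge i$ with $z<m_d\le z'$, in a strip bounded below by color $a$ in gap $z$ and above by color $b$ in gap $z'$. We allow $a$ and $b$ to be dummy colors without crossings. The value is $0$ if there is no such color $d$. Otherwise, for the smallest such $d$, it is the minimum of $w_d+M[a,z,b,z',d+1]$ and
\[
\min_{z\le y\le z'}\bigl(x_y+M[a,z,d,y,d+1]+M[d,y,b,z',d+1]\bigr),
\]
where $x_y=\crs(a,d)+\crs(d,a)+\crs(b,d)+\crs(d,b)$ for $d$ in gap $y$. The answer is the entry with two dummies, $z=0$, $z'=n$ and $i=1$. After tabulating $\crs(\cdot,\cdot)$, each of the $O(k^3n^2)$ entries takes $O(n)$ time.

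\begin{theorem}\label{thm:upper}
Given $n$ points in $k$ colors, a labeling with finite backbones, one label per color, and at most $2(k-1)\OPT$ crossings can be computed in $O(k^3n^3)$ time.
\end{theorem}
\begin{proof}
Take an optimal labeling and omit every color $c$ that passes a smaller color. The segments of such a color have at least $w_c/2$ crossings. The remainder is tidy, and its value of $\vis$ counts only crossings on segments of the remaining colors. So the dynamic program finds a tidy $X$ of cost at most $2\OPT$.

Place the missing colors above all points and all other backbones. The segments of a missing color $c$ have at most $(k-1)w_c$ crossings. The other segments cross no new backbone, and by Lemma~\ref{lem:see} they have at most $(k-1)\vis(X)$ crossings.\qed
\end{proof}

\subsection{Lower Bound.}

We reduce from a planar form of satisfiability. Consider a CNF formula with linearly ordered variables in which every clause has two or three distinct variables, all positive or all negative. The \emph{range} of a clause is the interval from its lowest to its highest variable. We call the formula \emph{nested} if every variable occurs with both signs and the clauses of each sign come in an order with the following property.
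\begin{quote}
(N)\quad At most one variable in the range of a clause $K$ occurs in earlier clauses of the same sign. Such a variable is called \emph{inherited}. It is either the lowest variable of $K$ and of all earlier clauses of that sign containing it, or the highest variable of all these clauses.
\end{quote}

\begin{lemma}\label{lem:nested}
Satisfiability of nested formulas is NP-hard.
\end{lemma}
\begin{proof}
De Berg and Khosravi~\cite{BK12} showed that satisfiability is NP-complete for formulas given with the following crossing-free drawing. The variables are disjoint segments on a horizontal line. Each clause has at most three literals of one sign. It is a horizontal segment, above the line if positive and below if negative, joined to its variables by vertical legs. We may assume that every variable occurs with both signs, and we give a clause with one literal two legs.

Replace a variable $x$ with $s$ positive and $t$ negative legs by consecutive variables $y_1,\dots,y_s,v,y'_1,\dots,y'_t$. From left to right, the positive legs use $y_1,\dots,y_s$ and the negative legs use $y'_1,\dots,y'_t$. Add the clauses $\neg y_i\vee\neg v$ and $v\vee y'_j$ for all $i$ and $j$. A satisfying assignment extends to the new formula by $y_i=y'_j=x$ and $v=\neg x$. Conversely, $x=\neg v$ turns a satisfying assignment of the new formula into one of the old.

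For each sign, list the original clauses first and the added clauses afterwards, each group by decreasing length of range. Two original clauses of one sign have disjoint ranges, or one lies strictly between consecutive variables of the other. The range of an added clause contains no variable of an original clause of the same sign. Among the variables of longer added clauses of that sign it contains only $v$, which is their common end. Hence (N) holds.\qed
\end{proof}

Let $\varphi$ be a nested formula with $m$ variables and clauses in total, and let $g$ be a large integer. A positive clause will be a single color with $g^2$ points, and a negative clause will be $g$ colors with one point each. Each clause must choose a position that belongs to one of its variables. The two kinds of clauses can run across each other at a cost of only $O(g)$, whereas every violation of the intended structure costs $\Omega(g^2)$.

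\paragraph{Rows.}
The \emph{rows} are consecutive integer heights. Each row is either a \emph{bay} or belongs to a color of its own, called a \emph{post}. A \emph{thin wall} is one post, and a \emph{thick wall} consists of $g$ posts in consecutive rows. Each variable $x$ has a block of rows, and the blocks are stacked in the order of the variables. From bottom to top, the block of $x$ consists of
\[
\text{lower walls},\ L_x,\ \boxed{1},\ \boxed{2},\ V_x^-,\ \boxed{3},\ \boxed{4},\ U_x,\ \boxed{5},\ \boxed{6},\ V_x^+,\ \text{upper walls}.
\]
The boxes are the six bays of $x$. The walls $L_x$ and $U_x$ are thin, and $V_x^-$ and $V_x^+$ are thick.

Each clause has a lower wall in the block of its lowest variable and an upper wall in the block of its highest variable. These walls are thin for positive clauses and thick for negative clauses. Within a block, the walls of later clauses are nearer to the bays, where all negative clauses count as later than all positive ones. Finally, we insert two \emph{padding posts} directly below and two directly above every bay, and two at each end of the stack.

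\paragraph{Points.}
We create the points one by one, each to the right of all previous ones. Heights are perturbed by less than $0.01$ to make them distinct. A \emph{bundle} of size $s$ consists of $s$ consecutively created points of one color at the same nominal height. A post starts with a single point in its own row. A post \emph{covers} an interval of bays with \emph{strength} $s$ by receiving two bundles of size $s$, half a unit below the lowest and half a unit above the highest of these bays.

Apart from the posts, there are four kinds of objects. All points of an object lie at one nominal height, its \emph{anchor}.
\begin{itemize}
\item A positive clause $K$ has one color $D_K$, and a negative clause $K$ has a group $E_K$ of $g$ colors. The anchor is half a unit above bay~6 of the lowest variable of $K$.
\item A variable $x$ has a group $T_x$ of $g$ colors, anchored half a unit above its bay~2, and one color $S_x$, anchored half a unit below its bay~5.
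\end{itemize}
The points are created in five phases. Covers have strength $g^2$ unless stated otherwise.
\begin{enumerate}
\item For each positive clause $K$ in order, start its two walls. A wall of $K$ at an end that is not inherited covers the smallest interval of bays containing bay~2 of every non-inherited variable of $K$. Then $D_K$ receives a bundle of size $g^2$.
\item For each variable $x$, start $U_x$, and let it cover bays 3--6 of $x$. Then $S_x$ starts with a single point.
\item For each negative clause $K$ in order, start its two walls. For each non-inherited variable $x$ of $K$, the post $U_x$ covers bay~5 of $x$. Then each color of $E_K$ receives one point.
\item For each variable $x$, start $L_x$. Let $L_x$ cover bay~1 and $U_x$ cover bay~4 of $x$. Then each color of $T_x$ receives a bundle of size $g$. Start $V_x^-$ and $V_x^+$. Then $S_x$ receives a bundle of size $g$.
\item Start all padding posts. Each bay numbered 2, 3 or 6 is covered with strength $g$ by the padding post directly below it. Finally, every post receives two \emph{brackets}, which are bundles of size $g^2$ at distance $2/3$ below and above its row.
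\end{enumerate}
The instance has $k=O(mg)$ colors and $n=O(mg^3)$ points. We call a color \emph{thick} if it belongs to a thick wall or to a group $E_K$ or $T_x$, and \emph{thin} otherwise. There are $O(m)$ thin colors.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $\OPT=O(m^2g)$.
\end{lemma}
\begin{proof}
Put the backbone of each post immediately next to its first point. Put $D_K$ into bay~2 of a true variable of $K$, and $E_K$ into bay~5 of a false variable of $K$. If $x$ is true, put $T_x$ into bay~4 and $S_x$ into bay~6 of $x$. If $x$ is false, put $T_x$ into bay~1 and $S_x$ into bay~3. All these backbones lie within $0.1$ of the row of their bay.

By (N), all colors in one bay have their anchors on the same side of it. We place those that start later nearer to this side. Then colors in the same bay do not cross each other.

We check that the segments of $T_x$ and of all bundles of size $g^2$ cross nothing, and that all other segments cross only thin backbones. The first point of a post causes no crossing.

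\emph{Phase 1.} By (N) and the order of the walls, the only earlier backbones between the walls of $K$ are those in bay~2 of an inherited variable. The segments of the cover do not reach this bay. Those of $D_K$ stop short of these backbones.

\emph{Phase 2.} Between bay~3 and bay~6 of $x$, inclusive, only $U_x$ has started. So the cover crosses nothing, and the point of $S_x$ crosses at most $U_x$.

\emph{Phase 3.} Bay~5 of a non-inherited variable is still empty, and padding posts have not started, so the covers cross nothing. The only earlier thick backbones between the walls of $K$ are in bay~5 of an inherited variable, and the segments of $E_K$ stop short of them.

\emph{Phase 4.} Bays 1 and 4 are empty when they are covered. If $x$ is true, the segments of $T_x$ run through the empty bay~3, before $V_x^-$ starts, and those of $S_x$ run through the empty bay~5. If $x$ is false, the segments of $T_x$ run through the empty bay~2, and those of $S_x$ through the empty bay~4. So $T_x$ crosses nothing and $S_x$ crosses at most $U_x$.

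\emph{Phase 5.} Bays 2, 3 and 6 contain only thin backbones. The brackets cross nothing.

Only $O(mg)$ segments therefore have any crossing, and each crosses $O(m)$ backbones.\qed
\end{proof}

\begin{lemma}\label{lem:no}
If $\OPT<g^2/2$, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Fix a labeling with fewer than $g^2/2$ crossings. No backbone is crossed by a whole bundle of size $g^2$. Each group $E_K$ or $T_x$ contains a color involved in fewer than $g$ crossings, which we call its \emph{representative}.

Suppose that a backbone lies between two bundles of another color and has started before them. Then one of the two bundles crosses it entirely, wherever their own backbone is. Applied to the brackets, this shows that no backbone is within $0.6$ of the row of a post other than its own. So every backbone lies \emph{in a bay}, meaning within $0.4$ of its row, or above or below all rows, or it belongs to a post and is within $0.6$ of that post's row. Applied to the covers, it shows two more facts. A cover of strength $g^2$ excludes from its bays all other colors that started earlier. A cover of strength $g$ excludes all representatives that started earlier.

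\begin{numclaim}\label{cl:walls}
Every post of a wall has its backbone within $0.6$ of its row.
\end{numclaim}
\begin{proof}
Suppose that such a post $\Pi$ has its backbone in a bay or outside all rows, say above its own row. Then the rows of two padding posts $\Pi'$ and $\Pi''$ lie between the row and the backbone of $\Pi$. The backbone of $\Pi'$ is not above that of $\Pi$, since the lower bracket of $\Pi'$ would then cross the backbone of $\Pi$. Nor does it lie between the lower bracket and the backbone of $\Pi$, since that bracket would cross it. The same holds for $\Pi''$. Hence both backbones lie below the lower brackets of both $\Pi'$ and $\Pi''$. The lower bracket of the post with the lower backbone then crosses the other backbone, a contradiction.\qed
\end{proof}

\begin{numclaim}\label{cl:bays}
The color $D_K$ lies in bay~2 of a variable of $K$, and the representative of $E_K$ lies in bay~5 of a variable of $K$. The representative of $T_x$ lies in bay~1 or~4 of $x$, and $S_x$ lies in bay~3 or~6 of $x$.
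\end{numclaim}
\begin{proof}
By Claim~\ref{cl:walls}, each of these colors is confined between two walls. If $D_K$ went beyond one of its walls, there would be $g^2$ crossings. The same holds if $S_x$ went beyond $V_x^-$ or $V_x^+$, because its $g$ late points would each cross $g$ posts. The representative of $E_K$ would have $g$ crossings beyond one of its thick walls. The representative of $T_x$ would have $g$ crossings beyond $L_x$ or $U_x$.

It remains to exclude the other bays between these walls. Let $y$ be a variable in the range of $K$ that does not occur in $K$. By (N), the first clause of the same sign that contains $y$ comes after $K$. At that clause, bay~2 of $y$ is covered if the sign is positive, and bay~5 of $y$ if it is negative.

In addition, $D_K$ is excluded from all bays numbered 3--6 in Phase~2 and from all bays numbered~1 in Phase~4. The representative of $E_K$ is excluded from bays 1 and~4 in Phase~4, and from bays 2, 3 and~6 in Phase~5. The representative of $T_x$ is excluded from bays 2 and~3 in Phase~5. Finally, $S_x$ is excluded from bay~5 in Phase~3 and from bay~4 in Phase~4.\qed
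\end{proof}

Make $x$ true if and only if some $D_K$ lies in its bay~2. By Claim~\ref{cl:bays}, all positive clauses are satisfied. Let $x$ be true. The representative of $T_x$ is not in bay~1, as its $g$ segments would cross the backbone in bay~2. So it is in bay~4. Then $S_x$ is not in bay~3, as its $g$ late segments would cross this representative. So $S_x$ is in bay~6, and these $g$ segments cross every backbone of a group $E_K$ in bay~5. Hence bay~5 of $x$ contains no representative of such a group. By Claim~\ref{cl:bays}, every negative clause therefore has a false variable.\qed
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\eps>0$ be fixed. Given $n$ points in $k$ colors, it is NP-hard to approximate the minimum number of crossings of a labeling with finite backbones and one label per color within a factor of $k^{1-\eps}$, or within a factor of $n^{1/3-\eps}$.
\end{theorem}
\begin{proof}
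Choose $g=m^r$ for a fixed integer $r>3/\eps$. The construction takes polynomial time and has $k=O(m^{r+1})$ and $n=O(m^{3r+1})$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the bounds on $\OPT$ for satisfiable and for unsatisfiable formulas differ by a factor of $\Omega(m^{r-2})$. For large $m$ this exceeds both $k^{1-\eps}$ and $n^{1/3-\eps}$. The theorem follows from Lemma~\ref{lem:nested}.\qed
\end{proof}

\end{document}
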